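\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\rmd{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{On removable singularities for the transport equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which compact sets $S\subset[0,T)\times\R^n$, $n\ge2$, can be exempted from the $BV$ hypothesis in Ambrosio's uniqueness theorem for the transport equation. For all $1\le p,q\le\infty$, solutions are unique for every vector field in $L^p_tL^q_x$ that is $BV$ off $S$ (with the usual bounds on divergence and growth) if and only if $S$ is null for an anisotropic capacity. For every other compact set we construct a divergence-free field, smooth off that set, for which uniqueness fails. For bounded fields the condition is $\mathcal H^n(S)=0$.

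For a single vector field we replace the sufficient condition of Miot and Sharples, for well-posedness together with avoidance of $S$, by a necessary and sufficient one.

Finally, for singular sets of dimension $d$ moving along $\alpha$-H\"older curves, we show that the sharp condition is $n-d>\max\{q^*,1/\alpha\}$, in place of $n-d>q^*/\alpha$.
\end{abstract}

\section{Introduction}
We study the transport equation
\begin{equation}\label{TE}\tag{TE}
\partial_tu+b\cdot\nabla u=0\quad\text{on }(0,T)\times\R^n,\qquad u(0,\cdot)=u_0,
\end{equation}
for a vector field $b$ that has bounded variation only outside a compact set $S\subset[0,T]\times\R^n$. Our aim is to find exactly how small $S$ has to be.

The symbols $\nabla$ and $\dv$ refer to the space variables, $\abs{E}$ is the Lebesgue measure of $E$, $p^*$ is the conjugate exponent of $p$, and $L^pL^q$ is the mixed norm space $L^p_t(\R;L^q_x(\R^n))$. We write $d_S$ for the distance to $S$, and $S(t)=\{x:(t,x)\in S\}$. A field given on $[0,T]$ is extended by zero to all other times. For locally bounded $u$ we put
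\[
D_bu:=\partial_tu+\dv(bu)-u\dv b,
\]
which equals $\partial_tu+b\cdot\nabla u$ when $u$ is Lipschitz.

\begin{definition}
A function $u$, bounded on bounded subsets of $(0,T)\times\R^n$, is a \emph{weak solution} of \eqref{TE} if its extension by $u_0$ to negative times satisfies $D_bu=0$ in the sense of distributions on $\{t<T\}$.

A measurable map $X\colon[0,T]\times\R^n\to\R^n$ is a \emph{regular Lagrangian flow} of $b$ if $X(t,x)=x+\int_0^tb(s,X(s,x))\rmd s$ for almost every $x$ and all $t$, and there is a constant $L$ with $\abs{X(t,\cdot)^{-1}(E)}\le L\abs E$ for all $t$ and all Borel sets $E$. It \emph{avoids} $S$ if for almost every $x$ the graph of $X(\cdot,x)$ is disjoint from $S$.
\end{definition}

\begin{definition}
The field $b$ is \emph{admissible off $S$} if
\begin{enumerate}[label=\textup{\roman*)}]
\item $b\in L^1(0,T;L^1_\loc(\R^n))$,
\item $\dv b\in L^1(0,T;L^\infty(\R^n))$,
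\item $b/(1+\abs x)\in L^1(0,T;L^1(\R^n))+L^1(0,T;L^\infty(\R^n))$,
\item $b\in L^1(I;BV(B))$ for every closed interval $I\subset[0,T]$ and ball $B$ such that $I\times\overline B$ is disjoint from $S$.
\end{enumerate}
We say that the pair $(b,S)$ has \emph{property \textup{(W)}} if
\begin{itemize}
\item \eqref{TE} has at most one weak solution for each $u_0\in L^\infty_\loc$, and has a bounded one for each $u_0\in L^\infty$,
\item $b$ has a unique regular Lagrangian flow, and
\item this flow avoids $S$.
\end{itemize}
\end{definition}

For $S=\emptyset$, property (W) is the theorem of Ambrosio \cite{Am04}, which extends that of DiPerna \& Lions \cite{DL}. The closest earlier work to ours is that of Miot \& Sharples \cite{MS}. Their main theorem gives (W) for an admissible field provided that, for some $1\le p,q\le\infty$,
\begin{equation}\label{MScond}
b\cdot\nabla d_S\in L^p(0,T;L^q_\loc)\qquad\text{and}\qquad d_S^{-1}\in L^{p^*}(0,T;L^{q^*}_\loc).
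\end{equation}
(Existence for \eqref{TE} does not involve $S$. It is stated in \cite{MS} for locally bounded data; we state it for bounded data, as in \cite[Proposition II.1]{DL}.)

Our first result replaces \eqref{MScond} by the weakest possible hypothesis. Define
\[
\capa_b(S):=\inf\Big\{\int_0^T\!\!\int_{\R^n}\abs\phi+\abs{D_b\phi}\rmd x\rmd t\ :\ \phi\in C_c^\infty(\R^{n+1}),\ \phi\ge1\text{ on }S\Big\}.
\]

\begin{theorem}\label{thmA}
Let $S\subset[0,T]\times\R^n$ be compact and let $b$ be admissible off $S$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\capa_b(S)=0$;
\item $(b,S)$ has property \textup{(W)};
\item some regular Lagrangian flow of $b$ avoids $S$.
\end{enumerate}
\end{theorem}

By mollification and dominated convergence, compactly supported Lipschitz functions may be used in $\capa_b$. Under \eqref{MScond} we have $\abs S=0$, and $(1+\abs{b\cdot\nabla d_S})/d_S$ is integrable near $S$. The functions $(1-d_S/\eps)^+$ then show that $\capa_b(S)=0$, so the criterion of \cite{MS} is a special case of (a).

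Theorem \ref{thmA} leaves open whether a smallness condition is needed for \emph{uniqueness}, since a particular field, such as $b=0$, may have unique solutions without avoiding $S$. Our main result settles this for every set and all exponents. We call $b$ \emph{smooth off $S$} if it is $C^\infty$ on $([0,T]\times\R^n)\setminus S$, with one exception: in the case $p=\infty>q$ we ask only that all spatial derivatives of $b$ be locally bounded there.

\begin{theorem}\label{thmB}
Let $n\ge2$ and $1\le p,q\le\infty$. Let $S\subset[0,T)\times\R^n$ be compact and let $U\subset\R^{n+1}$ be any bounded open set containing $S$. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(b,S)$ has property \textup{(W)} for every $b\in L^p(0,T;L^q_\loc)$ that is admissible off $S$;
\item for every compactly supported, divergence-free $b\in L^p(0,T;L^q)$ that is smooth off $S$, the only bounded weak solution of \eqref{TE} with $u_0=0$ is zero;
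\item there is no probability measure $\mu$ on $S$ such that
\begin{equation}\label{source}
\mu=\partial_t\rho+\dv m\quad\text{in }U,\qquad\text{with }\rho\in L^\infty,\ m\in L^pL^q;
\end{equation}
\item for every non-negative $w\in L^pL^q$, $\ \inf_\phi\iint\abs{\partial_t\phi}+w\abs{\nabla\phi}=0$.
\end{enumerate}
These conditions follow from the next one, and are equivalent to it if $p,q>1$:
\begin{enumerate}[label=\textup{(\alph*)},start=5]
\item $\operatorname{Cap}_{p,q}(S):=\inf_\phi\big(\norm{\partial_t\phi}_{L^1}+\norm{\nabla\phi}_{L^{p^*}L^{q^*}}\big)=0$.
\end{enumerate}
Both infima are over $\phi\in C_c^\infty(U)$ with $\phi\ge1$ on $S$.
\end{theorem}

We call such sets \emph{$(p,q)$-removable}. The heart of the theorem is the implication (b)$\Rightarrow$(c), which requires a counterexample to uniqueness on a prescribed set with no structure. The restriction $n\ge2$ is necessary, because for $n=1$ condition ii) makes $b$ Lipschitz in space. If $S$ meets $\{t=T\}$, the two theorems show that \eqref{TE} has uniqueness for all admissible $b\in L^p(0,T;L^q_\loc)$ exactly when $S\cap\{t\le T'\}$ is removable for each $T'<T$.

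In several cases removability has a direct geometric meaning.

\begin{corollary}\label{cor}
Let $n\ge2$ and let $S\subset[0,T)\times\R^n$ be compact.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $S$ is $(\infty,\infty)$-removable if and only if $\mathcal H^n(S)=0$.
\item Let $1<p<\infty$ and give $\R^{n+1}$ the metric $\abs{x-y}+\abs{t-s}^{1/p^*}$. If $\mathcal H^n(S)=0$ in this metric then $S$ is $(p,p)$-removable. If the Hausdorff dimension of $S$ in this metric exceeds $n$ then it is not.
\item Let $1\le q<n/(n-1)$. Then $S$ is $(1,q)$-removable if and only if $\abs{S(t)}=0$ for all $t$ and $S(t)=\emptyset$ for all but countably many $t$.
\item Let $q>1$ and $S=I\times A$, where $I$ is an interval of positive length and $A$ lies in an open ball $B$. For any $p$, the set $S$ is $(p,q)$-removable if and only if $A$ has zero $q^*$-capacity, that is,
$\inf\{\norm{\nabla\varphi}_{L^{q^*}}:\varphi\in C_c^\infty(B),\ \varphi\ge1\text{ on }A\}=0$.
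\end{enumerate}
\end{corollary}

The case $q=1$ of (3) describes the sets that are harmless under i)--iv) alone. For moving singularities we obtain the following sharp result, in which $\dim_{\rm LB}$ and $\dim_{\rm B}$ are the lower and upper box-counting dimensions.

\begin{proposition}\label{prop}
Let $0<\alpha\le1$ and $1\le q\le\infty$. Suppose that the compact set $S$ has the form $\{(t,Z(t,y)):t\in[0,T],\ y\in S_0\}$, where $\abs{Z(t,y)-Z(s,y)}\le K\abs{t-s}^\alpha$ for all $t,s,y$. If
\begin{equation}\label{holder}
n-\dim_{\rm LB}S(t)>\max\{q^*,1/\alpha\}\qquad\text{for every }t\in[0,T],
\end{equation}
then \textup{(W)} holds for every $b\in L^1(0,T;L^q_\loc)$ that is admissible off $S$.

Conversely, let $n\ge2$, $0\le d<n$ and $n-d\le\max\{q^*,1/\alpha\}$. Then there are a set $S$ of this form, with $\dim_{\rm LB}S(t)=\dim_{\rm B}S(t)=d$ for all $t$, and a divergence-free $b\in L^\infty(0,T;L^q)$, admissible off $S$, for which bounded solutions of \eqref{TE} are not unique.
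\end{proposition}

The corresponding condition in \cite{MS} is $n-\sup_t\dim_{\rm B}S(t)>q^*/\alpha$, with the integrability imposed only on $b\cdot\nabla d_S$. For fields in $L^1(0,T;L^q_\loc)$, the product of $q^*$ and $1/\alpha$ is therefore replaced by their maximum.

\subsection{Existence and uniqueness}
We use two results of the DiPerna--Lions--Ambrosio theory. The first is local.

\begin{theorem}[Ambrosio {\cite[Theorem 3.5]{Am04}}]\label{chain}
Let $b$ be admissible off $S$ and let $\Omega\subset\R^{n+1}\setminus S$ be open. If $u\in L^\infty_\loc(\Omega)$ and $D_bu\in L^1_\loc(\Omega)$, then $D_b\beta(u)=\beta'(u)D_bu$ in $\Omega$ for all $\beta\in C^1(\R)$.
\end{theorem}

By polarization, $D_b(uv)=uD_bv+vD_bu$ in $\Omega$ for any two such functions.

\begin{theorem}[Ambrosio \cite{Am04,Am08}]\label{transfer}
Let $b$ satisfy \textup{i)--iii)}. If, on each interval $(0,T')$ with $T'\le T$, bounded solutions of $\partial_tu+\dv(bu)=0$ are determined by their initial data, then $b$ has a unique regular Lagrangian flow.
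\end{theorem}

The theory has been extended to nearly incompressible $BV$ fields by Bianchini \& Bonicatto \cite{BB}, and localized to open sets by Ambrosio, Colombo \& Figalli \cite{ACF}. For a given field, Bouchut \& Crippa \cite{BC} characterize uniqueness through smooth approximation, and Ambrosio, Bianchini, Renzi \& Vitillaro \cite{ABRV} relate it to the non-branching of trajectories. These characterizations do not concern the size of a singular set.

\subsection{Capacity and avoidance}
To our knowledge, the use of capacity to show that a flow misses a set goes back to Nelson's work \cite{Ne} on autonomous incompressible fields of finite energy. The criteria of Aizenman \cite{AiD}, Robinson \& Sharples \cite{RS} and Miot \& Sharples \cite{MS} use instead the volume of neighbourhoods of $S$, as does a recent argument in \cite[\S11]{CHR}. Such criteria can fail for very small sets. A sequence of sufficiently fine finite grids shrinking to a point gives a countable compact set with $d_S^{-1}\notin L^1_\loc$. For this set \eqref{MScond} fails for all $b$, $p$ and $q$, whereas Corollary \ref{cor}(3) gives (W) for every admissible field.

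The relation between capacities, Hausdorff measures and measures of the form $\dv F$ is well known: see \v Silhav\'y \cite{Si} and Phuc \& Torres \cite{PT}, and De Rosa, Drivas \& Inversi \cite{DDI} for space-time versions applied to dissipation measures. The equivalence of (c), (d) and (e), and our covering arguments, follow this line. They rest on a standard duality.

\begin{lemma}\label{dual}
Let $S$ be a compact subset of an open set $U$ in a Euclidean space, and let $\Lambda$ be a linear map from $C_c^\infty(U)$ to a normed space $Y$. If $\inf\{\norm{\Lambda\phi}:\phi\ge1\text{ on }S\}>0$, then there are $y^*\in Y^*$ and a probability measure $\mu$ on $S$ with $\langle y^*,\Lambda\phi\rangle=\int\phi\rmd\mu$ for all $\phi$.
\end{lemma}
\begin{proof}
By the Hahn--Banach theorem there is $y^*$ with $\langle y^*,\Lambda\phi\rangle\ge1$ whenever $\phi\ge1$ on $S$. If $\psi\ge0$ on $S$, apply this to $\phi+s\psi$ and let $s\to\infty$ to get $\langle y^*,\Lambda\psi\rangle\ge0$. So $y^*\circ\Lambda$ is a non-zero positive measure on $S$, which we normalize.
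\end{proof}

\subsection{Non-uniqueness}
The classical counterexamples of Aizenman \cite{AiA} and Depauw \cite{De} are singular on a hyperplane, and Hauray \cite{Ha} analyses an example of DiPerna \& Lions with a point singularity in the plane. Crippa, Gusev, Spirito \& Wiedemann \cite{CGSW} prescribe very general defects in the chain rule by convex integration, without asserting any regularity of the field away from the defect. In Theorem \ref{thmB} the set is arbitrary and the field must be smooth outside it.

We take from \cite{AiA,De} the mechanism that the values $+1$ and $-1$ can emerge, in equal proportions, from an infinitely fine mixture. Realizing permutations of cubes by incompressible flows is an idea of Shnirelman \cite{Sh}, and cubes are moved asynchronously in the work of Bru\`e, Colombo \& Kumar \cite{BCK} on unbounded solutions. The new step is to use an arbitrary solution of \eqref{source} as the plan of such a construction. Roughly, $\rho$ prescribes the local proportion of fluid carrying the values $\pm1$, the flux $m$ prescribes how fast it is rearranged, and $\mu$ is the rate at which it is created on $S$.

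\section{Proofs of the main results}
\subsection{Uniqueness and avoidance}
We begin with a form of the Gronwall argument of \cite{DL}.

\begin{lemma}\label{gronwall}
Let $b$ satisfy \textup{i)} and \textup{iii)}, let $T'\le\infty$ and $\gamma\in L^1(\R)$. If $0\le z\le1$, $z=0$ for $t<0$, and $\partial_tz+\dv(bz)\le\gamma(t)z$ on $\{t<T'\}$, then $z=0$ on $\{t<T'\}$.
\end{lemma}
\begin{proof}
Let $\langle x\rangle=(1+\abs x^2)^{1/2}$ and write $\abs b\le\langle x\rangle(b_1(t,x)+b_2(t))$ with $b_1,b_2\ge0$ integrable. Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The function
\[
\phi_R=e^{-\int_0^t\gamma}\,\chi\Big(\log\langle x\rangle+\int_0^tb_2-R\Big)
\]
satisfies $D_b\phi_R+\gamma\phi_R\le Cb_1\one_{E_R}$, where $E_R=\{\log\langle x\rangle\ge R-\norm{b_2}_1\}$. Hence $\int z\phi_R(t,\cdot)\rmd x\le C\iint_{E_R}b_1$ for almost every $t<T'$. Let $R\to\infty$.
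\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, \textup{(a)$\Rightarrow$(b)}]
Compose a minimizing sequence for $\capa_b(S)$ with a smooth function $\R\to[0,1]$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$. This gives $\zeta_i\in C_c^\infty$ with $0\le\zeta_i\le1$ and $\zeta_i=1$ near $S$, such that $\zeta_i\to0$ and $D_b\zeta_i\to0$ in $L^1((0,T)\times\R^n)$.

Let $T'\le T$. Let $u$ be locally bounded on $\{t<T'\}$, vanish for $t<0$, and solve $D_bu=cu$, where $c=0$ (the transport equation) or $c=-\dv b$ (the continuity equation). Put $\beta(s)=s^2/(1+s^2)$ and $z=\beta(u)$. By Theorem \ref{chain}, $D_bz=cu\beta'(u)$ off $S$. For $\phi\in C_c^\infty(\{t<T'\})$ we test this with $(1-\zeta_i)\phi$:
\[
\iint(1-\zeta_i)\big(zD_b\phi+z\phi\dv b+cu\beta'(u)\phi\big)=\iint z\phi D_b\zeta_i .
\]
The integrands vanish for $t<0$, so we may let $i\to\infty$ to find that the equation holds across $S$. Since $\abs{s\beta'(s)}\le2\beta(s)$, Lemma \ref{gronwall} applies with $\gamma(t)=3\norm{\dv b(t)}_\infty$, and $u=0$. Thus both equations have uniqueness. Existence for \eqref{TE} is \cite[Proposition II.1]{DL}, and Theorem \ref{transfer} provides the unique flow $X$.

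For a function $f$ write $\hat f(t,x)=f(t,X(t,x))$. If $\phi\ge1$ on $S$ and the trajectory from $x$ meets $S$, then
\[
1\le\frac1T\int_0^T\abs{\hat\phi(t,x)}\rmd t+\int_0^T\abs{\widehat{D_b\phi}(t,x)}\rmd t.
\]
Integrating in $x$, the set of such points has measure at most $L(1+1/T)\capa_b(S)=0$.
\end{proof}

\subsection{Avoidance forces zero capacity}
\begin{proof}[Proof of Theorem \ref{thmA}, concluded]
As (b)$\Rightarrow$(c) is trivial, it remains to prove (c)$\Rightarrow$(a). Let $X$ avoid $S$, and extend it to be constant in time for $t\le0$ and for $t\ge T$. Put $\Omega=\R^{n+1}\setminus S$ and $J(t,x)=\exp\int_0^t\widehat{\dv b}(s,x)\rmd s$. We claim that if $v$ and $f$ are bounded and $\partial_tv+\dv(bv)=f$ in $\Omega$, then
\begin{equation}\label{along}
\frac{\mathrm d}{\mathrm dt}(\hat vJ)=\hat fJ\quad\text{in }\mathcal D'(\R),\text{ for almost every }x.
\end{equation}

For $g\in L^\infty(\R^n)$ let $R_g(t,\cdot)$ be the density of the image of $g\rmd x$ under $X(t,\cdot)$. It is bounded and solves the continuity equation on $\R^{n+1}$. Put $c=f-v\dv b$. The product rule gives $\partial_t(vR_g)+\dv(bvR_g)=cR_g$ in $\Omega$, that is,
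\[
\int g(x)\int\big(\hat v\,\partial_t\hat\phi+\hat c\,\hat\phi\big)\rmd t\rmd x=0\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\]
Since $g$ is arbitrary, the inner integral vanishes for almost every $x$. Apply this to the countably many functions $\phi=\eta(t)\chi_i(t,x)$, where $\eta$ runs through a countable dense subset of $C_c^\infty(\R)$ and the $\chi_i\in C_c^\infty(\Omega)$ equal $1$ on open sets increasing to $\Omega$. For almost every $x$ the graph of $X(\cdot,x)$ over the support of $\eta$ is a compact subset of $\Omega$, so $\hat\phi=\eta$ for large $i$. Hence $\partial_t\hat v=\hat c$, which gives \eqref{along}.

Taking $v=R_1$, which equals $1$ for $t<0$, we get $\hat R_1J=1$. Therefore
\begin{equation}\label{cov}
\iint_{\{R_1>0\}}h=\iint\hat hJ\qquad\text{for all }h\in L^1(\R^{n+1}).
\end{equation}
For $h=\partial_t\phi+\dv(b\phi)$ with $\phi\in C_c^\infty(\R^{n+1})$ we have $\hat hJ=\partial_t(\hat\phi J)$, so both sides vanish. Since also $\iint h=0$, the function $z=\one_{\{R_1=0\}}$ solves $D_bz=0$ on $\R^{n+1}$. By Lemma \ref{gronwall}, $z=0$. So the left side of \eqref{cov} is the integral over the whole space.

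Suppose that $\capa_b(S)>0$. Lemma \ref{dual} gives a probability measure $\mu$ on $S$ and bounded functions $v,f$, vanishing for $t\notin(0,T)$, with $\int\phi\rmd\mu=\iint vD_b\phi+f\phi$ for all $\phi\in C_c^\infty(\R^{n+1})$. In particular $\partial_tv+\dv(bv)=f$ in $\Omega$. By \eqref{cov} and \eqref{along},
\[
\int\phi\rmd\mu=\iint\big(\hat v\,\partial_t\hat\phi+\hat f\hat\phi\big)J\rmd t\rmd x=0
\]
for every $\phi$, which is a contradiction.
\end{proof}

\subsection{Two lemmas on incompressible flows}
The first lemma says that any rearrangement of a cube can be performed with a speed that does not depend on its complexity. We use the following result of Alon, Chung \& Graham \cite{ACG}. A \emph{round} on a graph $G$ exchanges some disjoint pairs of adjacent vertices, and $rt(G)$ is the least number of rounds that suffices to produce any permutation. Then $rt\le N$ for a path with $N$ vertices, and $rt(G\times G')\le2\,rt(G)+rt(G')$ for Cartesian products. Hence $(2n-1)N$ rounds suffice on the grid $\{1,\dots,N\}^n$.

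\begin{lemma}\label{rearr}
Let $n\ge2$, let $B\subset\R^n$ be an open cube of side $r$, and let $f,g\colon B\to\{-1,0,1\}$ take each value on sets of equal measure. For every $\eps>0$ there is a divergence-free $v\in C_c^\infty((0,1)\times B)$, with $\abs v\le C(n)r$, whose flow $\Phi$ satisfies $\norm{f\circ\Phi(1)^{-1}-g}_{L^1(B)}<\eps$.
\end{lemma}
\begin{proof}
We first construct a half turn of $(-1,1)^n$. The function $H=(x_1^{2k}+x_2^{2k})^{1/k}$ on $\R^2$ is homogeneous of degree two, and $\abs{\nabla H}\le2$ on $\{H\le1\}$. Every non-trivial orbit of $\nabla^\perp H$ has period $\frac{\mathrm d}{\mathrm dh}\abs{\{H<h\}}=\abs{\{H<1\}}=:\pi_k\le4$. As $H$ is even, half a period sends each point to its opposite. Consider
\[
\tfrac12\pi_k\,\chi_1(H)\,\chi_2(x_3,\dots,x_n)\,\chi_3(t)\,(\nabla^\perp H,0),
\]
where $\chi_1\in C_c^\infty(0,1)$ and $\chi_2\in C_c^\infty((-1,1)^{n-2})$ take values in $[0,1]$, and $\chi_3\in C_c^\infty(0,1)$ has integral $1$ and values in $[0,2]$. (For $n=2$ omit $\chi_2$.) This field is smooth, divergence-free, compactly supported in the cube and bounded by $8$. For large $k$ and suitable $\chi_1,\chi_2$, its time-one map equals $(-x_1,-x_2,x_3,\dots,x_n)$ outside a set of arbitrarily small measure. Up to that set it exchanges the halves $\{x_1<0\}$ and $\{x_1>0\}$.

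Now divide $B$ into $N^n$ equal cubes. For large $N$, the functions $f$ and $g$ are within $\eps/3$ in $L^1$ of functions $f'$ and $g'$ that are constant on these cubes and take each of the values $-1,0,1$ on the same number of them. Fix such an $N$. Some permutation of the cubes carries $f'$ to $g'$, and it is a product of $(2n-1)N$ rounds. Perform each round in time $1/((2n-1)N)$, using an affine copy of the half turn on each pair of cubes to be exchanged. The speed is at most $C(n)r$. There are finitely many exchanges and all the maps preserve measure, so the set of points that do not end in the intended cube can be given measure less than $\eps/6$.
\end{proof}

The second lemma disposes of the errors made by the first.

\begin{lemma}\label{exact}
Let $b\in L^1(\R^{n+1})$ be divergence-free, let $\abs\theta\le1$, and suppose that $D_b\theta=\nu$ is a measure of finite total variation $\norm\nu$. Suppose that $b$ and $\nu$ are compactly supported in $(t_-,t_+)\times B$, where $B$ is an open cube. Denote by $\theta_\ini(x)$ and $\theta_\out(x)$ the time-independent values of $\theta$ for $t<t_-$ and $t>t_+$. If their positive parts satisfy
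\[
\int_B\theta_\out^+>\int_B\theta_\ini^++\norm\nu,
\]
then $D_bu=0$ has a bounded solution on $\R^{n+1}$ that vanishes for $t<t_-$ but not for $t>t_+$.
\end{lemma}
\begin{proof}
Let $\eta_\eps$ be a space-time mollifier, and put
\[
R_\eps=(2+\theta)*\eta_\eps\in[1,3],\qquad b_\eps=\big((2+\theta)b\big)*\eta_\eps\big/R_\eps .
\]
Then $b_\eps$ is smooth and compactly supported, $b_\eps\to b$ in $L^1$, and $\partial_tR_\eps+\dv(b_\eps R_\eps)=\nu*\eta_\eps$. Let $Y$ be the flow of $b_\eps$ and $J$ its Jacobian. The function $N=R_\eps(t,Y)J$ satisfies $\partial_tN=(\nu*\eta_\eps)(t,Y)J$. Define $v_\eps$ by
\[
v_\eps(t,Y(t,x))J(t,x)=\min_sN(s,x).
\]
It solves $\partial_tv_\eps+\dv(b_\eps v_\eps)=0$ and $0\le v_\eps\le R_\eps$, and for each $t$
\[
\int(R_\eps-v_\eps)(t,x)\rmd x\le\iint\abs{\partial_sN}\rmd s\rmd x\le\norm\nu .
\]
Let $u'$ be a weak-$*$ limit point of $v_\eps-2$. Then $D_bu'=0$, $u'\le\theta$, and $\int(\theta-u')\rmd x\le\norm\nu$ for almost every $t$. Consequently
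\[
\int_B(u'_\out)^+\ge\int_B\theta_\out^+-\norm\nu>\int_B\theta_\ini^+\ge\int_B(u'_\ini)^+ .
\]

Next transport $u'_\ini$ by the flows of $b*\eta_\eps$, which preserve Lebesgue measure and the cube $B$. A weak-$*$ limit point $u''$ solves $D_bu''=0$ with $u''_\ini=u'_\ini$. By lower semicontinuity, $\int_B(u''_\out)^+\le\int_B(u'_\ini)^+$. So $u=u'-u''$ is as required.
\end{proof}

\subsection{Non-uniqueness on a prescribed set}
\begin{proof}[Proof of Theorem \ref{thmB}]
The implication (a)$\Rightarrow$(b) is trivial, and (e)$\Rightarrow$(d) is H\"older's inequality. For (d)$\Rightarrow$(a) take $w=\abs b\one_U$, note that $\norm\phi_{L^1}\le C(U)\norm{\partial_t\phi}_{L^1}$, and apply Theorem \ref{thmA}. Lemma \ref{dual} with $\Lambda\phi=(\partial_t\phi,w\nabla\phi)\in L^1\times L^1$ gives (c)$\Rightarrow$(d). If $p,q>1$ then $L^pL^q$ is the dual of $L^{p^*}L^{q^*}$, and the same lemma gives (c)$\Rightarrow$(e).

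It remains to assume \eqref{source} and to contradict (b). Let $F$ be the space-time vector field $(\rho,m)$ multiplied by a function in $C_c^\infty(U)$ that equals $1$ near $S$. We continue to write $F=(\rho,m)$. Then $F\in L^pL^q$ has compact support and
\begin{equation}\label{F}
\partial_t\rho+\dv m=\mu-h\quad\text{on }\R^{n+1},\qquad\iint h=1,
\end{equation}
where $h\in L^1$ is compactly supported in $\Omega:=\R^{n+1}\setminus S$. In this proof distances, including $d_S$, are taken in the maximum norm, and dyadic cubes are half-open. Constants $C$ do not depend on the indices $j,k,l$.

\medskip\noindent\emph{Step 1: Whitney cubes.}
Fix a power of two $r_0$ so small that $h=0$ on $\{d_S<200r_0\}$, and put $r(z)=\min\{r_0,d_S(z)/100\}$. Let $Q_k=I_k\times B_k$, $k\ge1$, be the maximal dyadic cubes whose side $r_k$ is at most $\inf_{Q_k}r$. They partition $\Omega$. Let $Q_k^*=I_k^*\times B_k^*$ be the concentric half-open cube of side $21r_k$, which is a union of dyadic cubes of side $r_k$. The function $r$ is $\frac1{100}$-Lipschitz and is less than $2r_k$ somewhere in the parent of $Q_k$. Hence
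\[
0.9\,r_k\le r\le2.2\,r_k\quad\text{on }\overline{Q_k^*}.
\]
Write $k\sim l$ if the closures of $Q_k^*$ and $Q_l^*$ meet. In that case $r_l/r_k\in\{\frac12,1,2\}$, so each $k$ has at most $C$ such neighbours. The cubes $Q_k^*$ have bounded overlap and are locally finite in $\Omega$. If $r_k<r_0$ then $Q_k^*\subset\{d_S<200r_0\}$.

Let $(\psi_k)$ be a smooth partition of unity on $\Omega$, with $\psi_k$ supported in the interior of the doubled cube $2Q_k$ and $\abs{\nabla_{t,x}\psi_k}\le C/r_k$.

\medskip\noindent\emph{Step 2: decomposition of $F$ into local exchanges of mass.}
Define
\[
g_{kl}(t)=\int F\cdot(\psi_l\nabla_{t,x}\psi_k-\psi_k\nabla_{t,x}\psi_l)\rmd x,\qquad G_{kl}(t)=\int_{-\infty}^tg_{kl}.
\]
Then $g_{kl}=-g_{lk}$, and $g_{kl}$ vanishes outside $2I_k$. It vanishes identically unless $2Q_k$ meets $2Q_l$, in which case $B_l\subset B_k^*$. Moreover
\[
\abs{g_{kl}}\le Cr_k^{n-1}a_k,\qquad\text{where }a_k(t):=\one_{I_k^*}(t)\,r_k^{-n}\int_{B_k^*}\abs{F(t,x)}\rmd x .
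\]
Since $\sum_lg_{kl}=\int F\cdot\nabla_{t,x}\psi_k\rmd x$, equation \eqref{F} shows that the continuous function $c_k:=\sum_lG_{kl}$ satisfies
\[
c_k(t)=\int\rho\psi_k\rmd x+\int_{-\infty}^t\!\int h\psi_k\qquad\text{for almost every }t.
\]
Put $\omega_k=r_k^{-n}\one_{B_k}$ and $\bar\sigma(t,x)=\sum_kc_k(t)\omega_k(x)$ on $\Omega$. If $h\psi_k=0$, the $k$th term is supported in $2Q_k$ and bounded by $2^n\norm\rho_\infty$. There are only finitely many other terms; they are bounded and have $r_k=r_0$. Thus $\bar\sigma$ is bounded. It vanishes for large negative $t$. For large positive $t$ it is independent of $t$ and compactly supported in $x$, with $\int\bar\sigma\rmd x=\iint h=1$.

Now set
\[
f_k(t,x)=\tfrac12\sum_lG_{kl}(t)\big(\omega_k(x)-\omega_l(x)\big).
\]
The function $f_k(t,\cdot)$ vanishes outside $B_k^*$ and has integral zero. It is zero for $t$ before $2I_k$ and independent of $t$ after $2I_k$. The bound on $g_{kl}$ and its antisymmetry give
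\begin{equation}\label{fk}
\abs{\partial_tf_k}\le Ca_k/r_k,\qquad\partial_t\bar\sigma=\sum_k\partial_tf_k .
\end{equation}
The sum is locally finite in $\Omega$, and the identity holds for each $x$ and almost every $t$ with $(t,x)\in\Omega$.

\medskip\noindent\emph{Step 3: a timetable.}
We first make the speeds $a_k$ of neighbouring cubes comparable, by the iteration of Rubio de Francia. Give sequences the norm $\norm a_q=(\sum_kr_k^n\abs{a_k}^q)^{1/q}$, or the supremum norm if $q=\infty$. By H\"older's inequality and bounded overlap, $\norm{a(t)}_q\le C\norm{F(t)}_{L^q}$. The operator $(\mathsf Ta)_k=\sum_{l\sim k}a_l$ has norm at most some $C_0\ge1$. Put
\[
A_k(t)=1+\sum_{i\ge0}(2C_0)^{-i}\big(\mathsf T^ia(t)\big)_k .
\]
Then $A_k\ge1+a_k$, $A_l\le2C_0A_k$ for $l\sim k$, and $\norm{A(t)-1}_q\le2\norm{a(t)}_q$. Using bounded overlap again,
\begin{equation}\label{M}
M(t,x):=\sum_kA_k(t)\one_{Q_k^*}(t,x)\quad\text{is in }L^pL^q\text{, hence in }L^1\text{, on bounded sets.}
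\end{equation}
The measures $\lambda_k=A_k(t)\rmd t/r_k$ are locally finite, and $\lambda_l\le C_1\lambda_k$ for $l\sim k$, where $C_1=4C_0$.

Divide each $I_k^*$ into at most $\lambda_k(I_k^*)$ intervals, called \emph{windows}, of $\lambda_k$-measure between $1$ and $2$. A window has length at most $2r_k$, so the first lies before $2I_k$ and the last lies after it. Enumerate the windows of all the cubes by $j=1,2,\dots$, and let $k(j)$ be the cube to which window $j$ belongs.

We claim that, for a fixed small $\gamma>0$, there are intervals $J_j=[s_j,t_j]$, each in the interior of window $j$, such that $\lambda_{k(j)}(J_j)=\gamma$ and
\begin{equation}\label{disjoint}
\text{the cylinders }Z_j:=J_j\times B_{k(j)}^*\text{ are pairwise disjoint.}
\end{equation}
Choose them in turn, and let $k=k(j)$. For $l\sim k$, window $j$ has $\lambda_l$-measure at most $2C_1$, so it meets at most $2C_1+2$ windows of $l$. It therefore meets at most $N$ previously chosen intervals $J_i$ with $k(i)\sim k$, where $N$ does not depend on $j$. Each of these has $\lambda_k$-measure at most $C_1\gamma$. Removing them leaves an interval of $\lambda_k$-measure at least $(1-NC_1\gamma)/(N+1)$. This exceeds $\gamma$ if $\gamma$ is small, and we place $J_j$ in its interior.

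\medskip\noindent\emph{Step 4: a density and a wavelength that change only at the times $t_j$.}
Let $\tau_k(t)$ be the largest $t_j\le t$ with $k(j)=k$. If there is none, put $\tau_k(t)=-\infty$ and $f_k(-\infty,\cdot)=0$. By the position of the first and last windows, $f_k(\tau_k(t),x)-f_k(t,x)$ vanishes outside $Q_k^*$, and also when $\tau_k(t)=-\infty$. In the remaining cases $[\tau_k(t),t]$ lies in two windows, so the difference is bounded by $C$ in view of \eqref{fk}. Hence, for a small constant $\kappa>0$,
\[
\sigma(t,x):=\frac12+\kappa\Big(\bar\sigma(t,x)+\sum_k\big[f_k(\tau_k(t),x)-f_k(t,x)\big]\Big)
\]
takes values in $[0,1]$ on $\Omega$.

For $(t,x)\in Q_k$, let $j$ be the index with the largest $t_j\le t$ among those with $x\in B^*_{k(j)}$, and put $\ell(t,x)=r_{k(j)}/8$. The first window of $k$ is a competitor, so only the finitely many indices with $(t_j,x)\in Q_k^*$ matter. Thus $j$ exists, it is unique by \eqref{disjoint}, and $k(j)\sim k$.

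Call the dyadic subcubes of $B_k$ of side $r_k/4$, for those $k$ with $t\in I_k$, the \emph{cells at time $t$}. They partition $\R^n\setminus S(t)$. We record three properties.
\begin{enumerate}[label=(P\arabic*)]
\item On each cell at time $t$ the functions $\sigma(t,\cdot)$ and $\ell(t,\cdot)$ are constant, and $\ell$ is a power of two not exceeding the side of the cell. For $t\in I_k^*$ the cube $B_k^*$ is a union of cells.
\item For fixed $x$, the pair $(\sigma,\ell)$ is locally a right-continuous step function of $t$ in $\Omega$. It can jump only at times $t_j$ with $x\in B^*_{k(j)}$. In particular it is independent of $t$ on $[s_j,t_j)\times B^*_{k(j)}$.
\item $\sigma(s_j,\cdot)$ and $\sigma(t_j,\cdot)$ have the same integral over $B^*_{k(j)}$.
\end{enumerate}
For (P1), note that on $Q_k$ the formula for $\sigma$ involves $\omega_l$ only if $r_l=r_0$ or $l$ is a neighbour of a neighbour of $k$. In both cases $r_l\ge r_k/4$. The definition of $\ell$ involves only the cubes $B_l^*$ with $l\sim k$, and gives $\ell\le r_k/4$. The cells that meet $B_k^*$ at a time in $I_k^*$ have side at most $r_k/2$, and so lie in $B_k^*$.

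For (P2) and (P3), note that by \eqref{fk} the increments in time of $\sigma$ are locally the sums of those of $\kappa f_k(\tau_k(t),x)$. By \eqref{disjoint}, only the term $k=k(j)$ jumps in $Z_j$, and its jump has integral zero. The assertion about $\ell$ follows from its definition and local finiteness.

Call $j$ \emph{active} if $(\sigma,\ell)$ jumps somewhere in $Z_j$. From now on sums over $j$ run over active indices only. Far from $S$ and the support of $F$ we have $f_k=0$ and $\ell=r_0/8$. So the cubes $Q^*_{k(j)}$ with $j$ active lie in a bounded set $\mathcal B$, and by \eqref{M}
\begin{equation}\label{sum}
\sum_jr_{k(j)}^{n+1}\le\sum_{Q_k^*\subset\mathcal B}r_k^{n+1}\lambda_k(I_k^*)\le\iint_{\mathcal B}M<\infty .
\end{equation}

\medskip\noindent\emph{Step 5: a pattern with no source on $S$.}
For $s\in[0,1]$ let $P(s,\cdot)$ be the $1$-periodic function equal to $1$ on $[0,s/2)$, to $-1$ on $[s/2,s)$ and to $0$ on $[s,1)$. On $\Omega$ define
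\[
\bar\theta=P(\sigma,x_1/\ell),\qquad\Theta=\ell\int_0^{x_1/\ell}P(\sigma,y)\rmd y,
\]
and let both functions be zero on $S$. Then $0\le\Theta\le\ell\le d_S$ on $\Omega$. By (P1), $\bar\theta$ takes each of the values $\pm1$ on exactly the fraction $\sigma/2$ of each cell. Also $\Theta$ vanishes on the two faces of each cell that are orthogonal to the $x_1$-axis. Summing over cells, we get $\partial_{x_1}\Theta=\bar\theta$ in $\mathcal D'(\R^{n+1})$.

Write $[\Theta]_j=(\Theta(t_j,\cdot)-\Theta(s_j,\cdot))\one_{B^*_{k(j)}}$, and define $[\bar\theta]_j$ in the same way. As $B^*_{k(j)}$ is a union of cells at both times, $\partial_{x_1}[\Theta]_j=[\bar\theta]_j$. By (P2),
\[
\partial_t\Theta=\sum_j\delta_{t_j}\otimes[\Theta]_j\quad\text{in }\Omega.
\]
Since $\norm{[\Theta]_j}_{L^1}\le Cr_{k(j)}^{n+1}$, the right side is a finite measure by \eqref{sum}.

This identity extends across $S$. Indeed, test it with $\chi_\eps\phi$, where $\phi\in C_c^\infty(\R^{n+1})$ and $\chi_\eps=\min\{1,(d_S/\eps-1)^+\}$. Because $\Theta\le d_S$,
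\[
\iint\abs{\Theta\,\phi\,\partial_t\chi_\eps}\le2\norm\phi_\infty\abs{\{0<d_S\le2\eps\}}\to0,
\]
and the other terms converge by dominated convergence. Differentiating the extended identity in $x_1$ gives
\begin{equation}\label{nosource}
\partial_t\bar\theta=\sum_j\delta_{t_j}\otimes[\bar\theta]_j\quad\text{in }\mathcal D'(\R^{n+1}),
\end{equation}
where the series converges in the sense of distributions.

\medskip\noindent\emph{Step 6: the vector field.}
Choose $\eps_j>0$ with $\sum_j\eps_j<\kappa/2$. By (P1) and (P3), the functions $\bar\theta(s_j,\cdot)$ and $\bar\theta(t_j,\cdot)$ take each value on subsets of $B^*_{k(j)}$ of equal measure. Let $v_j$ and $\Phi_j$ be the field and flow that Lemma \ref{rearr} provides for this pair, with error $\eps_j$. For $t\in J_j$ put
\[
\xi_j(t)=\gamma^{-1}\lambda_{k(j)}([s_j,t]),\qquad b_j(t,x)=\xi_j'(t)\,v_j(\xi_j(t),x),
\]
and put $b_j=0$ at other times. Then $\abs{b_j}\le Cr_{k(j)}\xi_j'\one_{Z_j}\le CM\one_{Z_j}$. By \eqref{M} and \eqref{disjoint}, the series $b=\sum_jb_j$ converges in $L^1$ to a compactly supported, divergence-free field in $L^pL^q$. The series is locally finite in $\Omega$.

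If $p=\infty$, each $\xi_j'$ is bounded, so all spatial derivatives of $b$ are locally bounded in $\Omega$. Outside the case $p=\infty>q$ we make $b$ smooth in $\Omega$ by replacing $\xi_j$ with a smooth non-decreasing map of $J_j$ onto $[0,1]$. If $p<\infty$, choose its derivative so close to $\xi_j'$ in $L^p$ that the majorant $r_{k(j)}\xi_j'\one_{Z_j}$ changes by at most $2^{-j}$ in $L^pL^q$. If $p=q=\infty$, the $A_k$ are uniformly bounded, so $\abs{J_j}\ge r_{k(j)}/C$ and we choose the affine map. In both cases the stated properties of $b$ persist.

For $s_j\le t<t_j$ let
\[
\theta_j(t,\cdot)=\bar\theta(s_j,\cdot)\circ\Phi_j(\xi_j(t))^{-1}-\bar\theta(s_j,\cdot),
\]
and let $\theta_j=0$ at other times. It vanishes outside $Z_j$. Put $\theta=\bar\theta+\sum_j\theta_j$. By (P2), on $[s_j,t_j)\times B^*_{k(j)}$ this is $\bar\theta(s_j,\cdot)$ transported by $b_j$. Hence $\abs\theta\le1$ and
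\[
\partial_t\theta_j+\dv(b_j\theta)=-\delta_{t_j}\otimes\theta_j(t_j-,\cdot).
\]
The series $\sum\theta_j$ and $\sum b_j\theta$ converge in $L^1$. Summing over $j$ and adding \eqref{nosource}, we obtain on $\R^{n+1}$
\[
D_b\theta=\nu:=\sum_j\delta_{t_j}\otimes\big([\bar\theta]_j-\theta_j(t_j-,\cdot)\big),\qquad\norm\nu\le\sum_j\eps_j<\kappa/2 .
\]

\medskip\noindent\emph{Step 7: conclusion.}
Take a large box $(t_-,t_+)\times B$, where $B$ is the interior of a cube made of dyadic cubes of side $r_0$. For $t\notin[t_-,t_+]$ we have $\theta=\bar\theta$ and $\sigma=\frac12+\kappa\bar\sigma$, so $\int_B\theta^+\rmd x=\frac12\int_B\sigma\rmd x$. By Step 2,
\[
\int_B\theta^+_\ini=\frac{\abs B}4,\qquad\int_B\theta^+_\out=\frac{\abs B}4+\frac\kappa2 .
\]
Lemma \ref{exact} gives a bounded solution of $D_bu=0$ on $\R^{n+1}$ that vanishes for $t<t_-$ but not for $t>t_+$.

On a closed time slab disjoint from $S$ only finitely many $b_j$ are non-zero. There $b\in L^1_tW^{1,\infty}_x$, and solutions are unique. Since $S\subset\{0\le t<T'\}$ for some $T'<T$, it follows that $u=0$ for $t<0$, and that $u$ cannot vanish identically on $(T',T)\times\R^n$. The restrictions of $b$ and $u$ to $[0,T]\times\R^n$ contradict (b).
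\end{proof}

\subsection{Fractal criteria}
To show that a set is not removable it now suffices to solve \eqref{source}. Let $V=c_nx/\abs x^n$, normalized so that $\dv V=\delta_0$. On a ball about the origin of radius larger than the diameter of $U$, decompose $V$ dyadically as $\sum_{i\ge0}V_i$. Here $V_i$ is smooth and supported in $\{\abs x\le C2^{-i}\}$, and $\abs{V_i}+2^{-i}\abs{\nabla V_i}\le C2^{i(n-1)}$. Given a probability measure $\mu$ on $S$ and numbers $\tau_i>0$, put
\begin{align*}
m_i(t,x)&=\frac1{\tau_i}\int_{\{t-\tau_i<s\le t\}}V_i(x-y)\rmd\mu(s,y),\\
\rho_i(t,x)&=\int_{\{t-\tau_i<s\le t\}}\Big(1-\frac{t-s}{\tau_i}\Big)\dv V_i(x-y)\rmd\mu(s,y).
\end{align*}
Then $\partial_t\rho_i+\dv m_i$ is the spatial convolution of $\mu$ with $\dv V_i$. So \eqref{source} holds as soon as $\sum\norm{\rho_i}_\infty$ and $\sum\norm{m_i}_{L^pL^q}$ are finite. With $\beta_i=\sup_{t,x}\mu\big((t-\tau_i,t]\times B(x,2^{-i})\big)$ we have
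\begin{equation}\label{bounds}
\norm{\rho_i}_\infty\le C2^{in}\beta_i,\quad\norm{m_i}_\infty\le C2^{i(n-1)}\beta_i/\tau_i,\quad\norm{m_i}_{L^1L^q}\le C2^{i(n/q^*-1)}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By a cut-off and the Sobolev inequality, $\operatorname{Cap}_{\infty,\infty}(S)$ vanishes exactly when the classical $1$-capacity of $S$ in $\R^{n+1}$ does. For compact sets this is equivalent to $\mathcal H^n(S)=0$ \cite[\S5.6.3]{EG}.

(2) If the Hausdorff measure vanishes, cover $S$ by finitely many cylinders of radius $r_i$ and duration $r_i^{p^*}$ with $\sum r_i^n<\eps$. The maximum $\phi$ of the corresponding cut-off functions satisfies $\norm{\partial_t\phi}_{L^1}+\norm{\nabla\phi}_{L^{p^*}}^{p^*}\le C\sum r_i^n$. After mollification this gives (e).

If the dimension exceeds $n$, Frostman's lemma in compact metric spaces \cite[Theorem 8.17]{Ma} gives $s>n$ and a probability measure on $S$ for which balls of radius $r$ have mass at most $Cr^s$. Take $\tau_i=2^{-ip^*}$, so that $\beta_i\le C2^{-is}$. By \eqref{bounds}, $\norm{\rho_i}_\infty\le C2^{i(n-s)}$ and
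\[
\norm{m_i}_{L^p}\le\norm{m_i}_{L^1}^{1/p}\norm{m_i}_\infty^{1/p^*}\le C2^{i(n-s)/p^*}.
\]
Both sequences are summable.

(3) Suppose that \eqref{source} holds. Testing with $\eta((t-t_0)/\eps)\varphi(x)$, for cut-off functions $\eta$ and $\varphi$, and letting $\eps\to0$ shows that $\mu(\{t=t_0\})\le2\norm\rho_\infty\abs{S(t_0)}$. So no such probability measure exists if $S$ consists of countably many null sections.

Conversely, if $\abs{S(t_0)}>0$, take $m=0$ and let $\rho$ be a multiple of $\one_{\{t>t_0\}}\one_{S(t_0)}(x)$. If the compact set $\{t:S(t)\ne\emptyset\}$ is uncountable, it carries a non-atomic probability measure, which we lift to a measure $\mu$ on $S$ by a Borel selection. We can then choose $\tau_i$ so small that $\beta_i\le2^{-i(n+1)}$. As $q^*>n$, the first and third bounds in \eqref{bounds} are summable.

(4) Take $U=I'\times B$ with $I'\supset I$ a bounded open interval. If the $q^*$-capacity vanishes, the functions $\eta(t)\varphi(x)$ and Poincar\'e's inequality give (e). Otherwise Lemma \ref{dual} gives a probability measure on $A$ equal to $\dv m_0$ in $B$, with $m_0\in L^q$. Then \eqref{source} holds with $\rho=0$ and $m=\abs I^{-1}\one_I(t)m_0(x)$.
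\end{proof}

\subsection{Singular sets made of trajectories}
\begin{proof}[Proof of Proposition \ref{prop}]
Assume \eqref{holder}, let $s=\max\{q^*,1/\alpha\}$ and fix $\eps>0$. For each $t\in[0,T]$ there is $r_t\in(0,1)$ with
\[
\abs{\{d_{S(t)}<(K+1)r_t\}}\le\eps r_t^s .
\]
From the open intervals of centre $t$ and radius $r_t^{1/\alpha}$ extract a minimal finite cover $(I_i)$ of $[0,T]$, with centres $t_i$ and $r_i=r_{t_i}$. No point lies in three of these intervals, so $\sum r_i^{1/\alpha}\le T+2$. Choose $\eta_i\in C_c^\infty(I_i)$, with values in $[0,1]$ and total variation $2$, such that the sets $\{\eta_i=1\}$ still cover $[0,T]$. Put
\[
\phi(t,x)=\sum_i\eta_i(t)\min\big\{1,\big(K+1-d_{S(t_i)}(x)/r_i\big)^+\big\}.
\]
For $t\in I_i$ the section $S(t)$ lies within $Kr_i$ of $S(t_i)$, so $\phi\ge1$ on $S$. The support of $\phi$ lies in a fixed bounded set, and
\[
\norm{\partial_t\phi}_{L^1}\le2\eps\sum_ir_i^s\le2(T+2)\eps,\qquad\norm{\nabla\phi(t)}_{L^{q^*}}\le2\max_i(\eps r_i^{s-q^*})^{1/q^*}\le2\eps^{1/q^*}.
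\]
Hence $\capa_b(S)=0$, and Theorem \ref{thmA} applies.

For the converse, as $d<n$ we can choose $E\subset\mathbb N$ with $n\,\#(E\cap[1,i])=di+\sqrt i+O(1)$. Let
\[
A=\Big\{\sum_{i\in E}2^{-i}e_i:e_i\in\{0,1\}^n\Big\},
\]
and define $A'$ in the same way from $\mathbb N\setminus E$. Then $A+A'=[0,1]^n$, and both box-counting dimensions of $A$ equal $d$.

Suppose first that $n-d\le q^*$. Independent uniform digits $e_i$ define a probability measure $\mu_0$ on $A$ with $\mu_0(B(x,2^{-i}))\le C2^{-di-\sqrt i}$. Interpolating between $L^1$ and $L^\infty$ gives
\[
\norm{V_i*\mu_0}_{L^q}\le C2^{-i+((n-d)i-\sqrt i)/q^*},
\]
which is summable. With $\rho=0$ and $m=\frac2T\one_{[0,T/2]}(t)\sum_iV_i*\mu_0$, we see that $[0,T/2]\times A$ is not $(\infty,q)$-removable. Theorem \ref{thmB} provides the required field for $S=[0,T]\times A$.

Suppose next that $n-d\le1/\alpha$. A theorem of Balogh \& Z\"ust \cite[Theorem 1.2]{BZ} says that a subset of $\R^n$ lies on an $\alpha$-H\"older curve if it can be covered by $N_i$ balls of radius $2^{-i}$ with $\sum N_i2^{-i/\alpha}<\infty$. For $A'$ we may take $N_i\le C2^{(n-d)i-\sqrt i}$. So there is an $\alpha$-H\"older map $z\colon[0,T]\to\R^n$ with $A'\subset z([0,T/2])$. Let $S_0=A$ and $Z(t,y)=y+z(t)$. The spatial projection of $S\cap\{t\le T/2\}$ contains $[0,1]^n$, so the flow of the zero field does not avoid this set. It is therefore not $(\infty,\infty)$-removable, and Theorem \ref{thmB} provides a bounded, compactly supported field for which uniqueness fails.
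\end{proof}

\subsection{Application to a point vortex}
Let $n=2$ and $\mathcal K(x)=x^\perp/\abs x^2$. Consider $b=v+\mathcal K(x-z(t))$, and let $S$ be the graph of $z$. Crippa, Lopes Filho, Miot \& Nussenzveig Lopes \cite{CLMN} construct the flow when $v$ is bounded and $z$ is Lipschitz. In \cite{MS} this case is recovered by modifying the proof rather than by verifying \eqref{MScond}, and an extension to H\"older curves is suggested. Theorem \ref{thmA} applies directly, and boundedness of $v$ is not needed.

\begin{corollary}
If $v$ is admissible off the empty set and $z$ is $\alpha$-H\"older with $\alpha>\frac12$, then $(b,S)$ has property \textup{(W)}.
\end{corollary}
\begin{proof}
The field $b$ is admissible off $S$, and $v\in L^1(0,T;L^2_\loc)$ because $BV_\loc(\R^2)\subset L^2_\loc$. Extend $z$ by constants and let $z_r$ be its mollification at scale $r^2$. Then $\abs{z-z_r}\le Cr^{2\alpha}\le r/2$ for small $r$, and $\abs{z_r'}\le Cr^{2\alpha-2}$. On $[0,T]$ let $\phi=\chi((x-z_r(t))/r)$, where $\chi$ is smooth and radial, equals $1$ on $B(0,1)$ and is supported in $B(0,2)$. Since $\mathcal K(x-z_r)\cdot\nabla\phi=0$,
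\[
D_b\phi=\big(v-z_r'+\mathcal K(x-z)-\mathcal K(x-z_r)\big)\cdot\nabla\phi .
\]
The difference of the kernels is $O(r^{2\alpha-2})$ on the support of $\nabla\phi$. Therefore
\[
\int_0^T\!\!\int\abs\phi+\abs{D_b\phi}\le Cr^2+Cr^{2\alpha-1}+C\int_0^T\norm{v(t)}_{L^2(B(z(t),3r))}\rmd t,
\]
which tends to zero with $r$.
\end{proof}

\section{Conclusion}
For a field that is $BV$ off a compact set, well-posedness together with avoidance is equivalent to the vanishing of a capacity attached to the field. Over a whole class $L^p_tL^q_x$, in dimension at least two, uniqueness and avoidance are equivalent to each other. Either every admissible field in the class has unique solutions and a flow that misses the set, or uniqueness fails for a divergence-free field that is smooth off the set. This gives the exact size condition for bounded fields and for stationary sets, and the sharp dimension bound for singularities on H\"older curves. In the case $p=\infty>q$ our counterexample is smooth in space but only measurable in time, and we do not know whether it can be chosen smooth in time as well.

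\end{document}
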